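\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\enspace}

\title[Sharp eigenvalue matching and the matrix Borcea conjecture]
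{Sharp eigenvalue matching for rank-one perturbations and the matrix form of Borcea's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the eigenvalues of a normal matrix $N$ and of a rank-one perturbation $N+F$ can be paired within distance $4\|F\|$, and that $4$ is the best constant. We also prove the conjecture of Khavinson, Pereira, Putinar, Saff and Shimorin on principal submatrices of normal matrices up to a factor $5/2$ in every order, and up to a factor $2$ in large orders.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Several old questions on the distance from the zeros of a polynomial to its critical points were answered in 2026.
\begin{itemize}
\item Sendov's conjecture was proved by Mazur \cite{Maz26}; see also the exposition of Tao \cite{Tao26}.
\item Borcea's $2$-variance conjecture was proved by Zhang \cite{Zha26a} and by Bouthat and Fallat \cite{BF26}. An \cite{An26} strengthened it to a mean-square inequality, and his paper reports Zhang's later proof of the $1$-variance case.
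\item Schmeisser's conjecture was proved by Zhang \cite{Zha26b}.
\end{itemize}
By the work of Pereira \cite{Per03} and Malamud \cite{Mal05}, these are statements about a special normal matrix and its principal submatrices. Borcea \cite[Problem~3]{Bor03} asked how the spectra of an arbitrary normal matrix and of its principal submatrices are situated relative to each other. That is the subject of this paper.

Let $A=(a_{kl})$ be a normal matrix of order $n\ge2$, and let $A_l$ be obtained by deleting its $l$th row and column. Put
\[
 \sigma_l=\Bigl(\sum_{k\ne l}|a_{kl}|^2\Bigr)^{1/2}
 =\Bigl(\sum_{k\ne l}|a_{lk}|^2\Bigr)^{1/2},
 \qquad \sigma(A)=\max_l\sigma_l .
\]
The following is \cite[Conjecture~5]{KPPSS11}, written in a form that is invariant under translation and scaling.

\begin{conjecture}[Khavinson--Pereira--Putinar--Saff--Shimorin]\label{conj:matrix}
Every eigenvalue $a$ of a normal matrix $A$ of order $n\ge2$ satisfies
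\[
 \min_{1\le l\le n}\dist(a,\spec A_l)\le\sigma(A).
\]
\end{conjecture}

The conjecture has been established in the following cases:
\begin{itemize}
\item $n\le3$ \cite[\S6.1]{KPPSS11};
\item $A$ is Hermitian, by the argument in \cite[\S6.2]{KPPSS11};
\item $A$ is circulant, where it is equivalent to Borcea's $2$-variance conjecture \cite{Zha26a,BF26}.
\end{itemize}
The obstacle pointed out in \cite{KPPSS11} is that $A_l$ need not be normal.

Erasing the off-diagonal entries of the $l$th column is a perturbation of rank at most one and of norm $\sigma_l$. So one should first ask how far a rank-one perturbation can move the spectrum of a normal matrix. For matrices $N$ and $M$ with eigenvalues $\lambda_1,\dots,\lambda_n$ and $\mu_1,\dots,\mu_n$, the \emph{optimal matching distance} is
\[
 d(N,M)=\min_{\pi\in S_n}\max_k|\lambda_k-\mu_{\pi(k)}| .
\]
Let $\|\cdot\|$ be the operator norm. If $N$ is normal, then $d(N,M)\le(2n-1)\|N-M\|$; see \cite[Chapter~VI]{Bha97}. When $M-N$ has rank one, a theorem of Sun \cite{Sun96} lowers the factor to $\sqrt n$, and this is the best published bound that we know. Factors independent of $n$ are available in this situation if $N$ is Hermitian \cite{Kah75} or if $M$ is also normal \cite{BDM83}. Our main result answers the question with no extra hypothesis.

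\begin{thm}\label{thm:main}
If $N$ is a normal matrix and $F$ has rank at most one, then
\begin{equation}\label{eq:main}
 d(N,N+F)\le4\|F\|.
\end{equation}
No constant smaller than $4$ is valid in all orders.
\end{thm}

The theorem and its proof give a substitute for Cauchy's interlacing theorem, and a one-to-one form of the Sendov--Borcea inequality.

\begin{cor}\label{cor:main}
\leavevmode
\begin{enumerate}
\item Let $A$ be normal. For every $l$, the eigenvalues of $A$ can be paired with the list formed by $a_{ll}$ and the eigenvalues of $A_l$ so that all distances are at most $4\sigma_l$.
\item Let $P$ be a polynomial with zeros $z_1,\dots,z_n$, and let $c\in\C$. The zeros can be paired with the list formed by $c$ and the critical points of $P$ so that all distances are at most $\frac4n\sum_k|z_k-c|$.
\end{enumerate}
\end{cor}

In part (i), a given eigenvalue may be paired with $a_{ll}$. Using all $n$ submatrices together removes this alternative and lowers the constant.

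\begin{thm}\label{thm:matrix}
Every eigenvalue $a$ of a normal matrix $A$ of order $n\ge2$ satisfies
\begin{equation}\label{eq:matrix}
 \min_{1\le l\le n}\dist(a,\spec A_l)\le C\,\sigma(A)
\end{equation}
with $C=5/2$. One may take $C=2$ if $n\ge1500$, and $C=1$ if the spectrum of $A$ lies on a circle.
\end{thm}

Thus the rank-one problem is solved with its sharp constant, but Conjecture~\ref{conj:matrix} is not settled here: for a general spectrum we do not reach $C=1$.

\medskip
\noindent\textbf{Sketch of the proof.}
Theorem~\ref{thm:main} is a statement about the zeros and poles of
\[
 R(z)=1+\sum_k\frac{c_k}{z-z_k}.
\]
We measure length by $|R(z)||\mathrm dz|$. In this flat metric the pole $z_k$ is surrounded by a loop of length $2\pi|c_k|$. Among the shortest systems of curves that surround all the poles, we choose one that encloses the largest area. If an enclosed piece had fewer zeros than poles, its boundary could be pushed outward without becoming longer. It follows that each piece has equally many zeros and poles. A contour integral bounds the capacity of each piece by $\sum_k|c_k|$, and the diameter of a continuum is at most four times its capacity. Nearly extremal examples have their poles on a thin curve around a segment and their zeros near one end of it.

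For Theorem~\ref{thm:matrix}, we attach a logarithmic potential to each $A_l$ and integrate over one of its level curves. This bounds $|a_{ll}-a|$. Summing over $l$ contradicts a lower bound for the product of the distances from $a$ to the other eigenvalues.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:notation} passes from matrices to rational functions and lists the classical facts that we use. Section~\ref{sec:curves} constructs the shortest enclosing curves. Section~\ref{sec:sharp} gives the capacity estimate and the examples, and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Section~\ref{sec:level} treats level curves of potentials, and Section~\ref{sec:completion} proves Theorem~\ref{thm:matrix}.

\section{Reduction and notation}\label{sec:notation}

Let $N=\sum_kz_kE_k$ be the spectral decomposition of a normal matrix, with distinct $z_k$, and let $F=xy^*$. Then
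\begin{equation}\label{eq:determinant}
 \frac{\det(z-N-F)}{\det(z-N)}
 =1-y^*(z-N)^{-1}x
 =1+\sum_k\frac{c_k}{z-z_k},\qquad c_k=-y^*E_kx,
\end{equation}
and
\begin{equation}\label{eq:residues}
 \sum_k|c_k|\le\sum_k\|E_kx\|\,\|E_ky\|\le\|x\|\,\|y\|=\|F\|.
\end{equation}
The eigenvalue list of $N+F$ arises from that of $N$ by removing the poles of \eqref{eq:determinant} and inserting its zeros. Conversely, given $z_k$ and $c_k$, take $N=\operatorname{diag}(z_k)$ and choose $x,y$ with $x_k\overline{y_k}=-c_k$ and $|x_k|=|y_k|$. Then \eqref{eq:determinant} holds and $\|F\|=\sum_k|c_k|$. So it suffices to study such rational functions.

\medskip
\noindent\textbf{Notation.}
Zeros and eigenvalues are always counted with multiplicity.
\begin{itemize}[leftmargin=*,itemsep=3pt]
\item $R(z):=1+\sum_{k=1}^nc_k/(z-z_k)$, where $n\ge1$, the $z_k$ are distinct and $c_k\ne0$. This function has $n$ zeros in $\C$.
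\item $\tau(R):=\sum_{k=1}^n|c_k|$.
\item Let $K\subset\C$ be a continuum with connected complement and more than one point. Then
\[
 \Psi_K(u)=\kappa u+z_K+\sum_{j\ge1}b_ju^{-j},\qquad\kappa>0,
\]
is the conformal map of $\{|u|>1\}$ onto $\C\setminus K$. Its inverse is $\Phi_K$, and $\capa K:=\kappa$.
\end{itemize}

We use two classical results. The first consists of the area theorem and its usual companion; see \cite[\S1.2]{Pom75}.

\begin{lem}\label{lem:classical}
With the notation above, $K\subset\{z:|z-z_K|\le2\kappa\}$, and the area of $K$ equals $\pi(\kappa^2-\sum_{j\ge1}j|b_j|^2)$.
\end{lem}

The second is Hilbert's lemniscate theorem.

\begin{lem}[{\cite[Theorem~5.5.8]{Ran95}}]\label{lem:hilbert}
Let $K\subset\C$ be compact with connected complement, and let $V$ be an open neighborhood of $K$. There is a polynomial $E$ such that $|E(w)|>\max_K|E|$ for every $w\notin V$.
\end{lem}

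\section{Shortest enclosing curves}\label{sec:curves}

\subsection{The flat metric}

Give $\C\setminus\{z_1,\dots,z_n\}$ the length element $|R(z)||\mathrm dz|$, and write $\ell(\gamma)$ for the length of a curve $\gamma$. This is the metric of the quadratic differential $R^2\mathrm dz^2$. It induces the usual topology, and its local structure is well known \cite[\S\S5--8]{Str84}.
\begin{itemize}[leftmargin=*,itemsep=3pt]
\item Where $R\ne0$, a local primitive of $R$ is an isometry onto an open subset of the Euclidean plane. We call an arc \emph{straight} if it is a line segment in these charts, that is, if $\arg(R(z)\,\mathrm dz)$ is constant along it.
\item A zero of order $r$ is the vertex of a Euclidean cone with total angle $2\pi(r+1)$.
\item Near $z_k$, the function $\xi=\exp(c_k^{-1}\int R\dd z)$ is a local coordinate that vanishes at $z_k$, and $R\,\mathrm dz=c_k\,\mathrm d\xi/\xi$. The circles $|\xi|=\mathrm{const}$ are therefore straight and have length $2\pi|c_k|$.
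\end{itemize}
Around each $z_k$ fix a disk $D_k=\{|\xi|<\mathrm{const}\}$, so small that the closed disks are disjoint and contain no zeros. Put $X=\C\setminus\bigcup_kD_k$, and fix $p\in\partial D_1$.

Every point of $X$ has a neighborhood in $X$ that is a Euclidean disk, half-disk or cone. Hence a locally shortest curve in $X$ is straight except where it passes through a zero of $R$. If it is closed and has finite length, it consists of finitely many straight arcs.

\subsection{An extremal system of curves}

A \emph{fence} is an $n$-tuple $\Gamma$ of closed curves of finite length in $X$ with two properties:
\begin{enumerate}
\item for every pole, some curve has nonzero winding number about it;
\item every curve either has nonzero winding number about some pole or is constant and equal to $p$.
\end{enumerate}
Its length $\ell(\Gamma)$ is the sum of the lengths of its curves. Its \emph{hull} $H(\Gamma)$ is the union of the curves and of all bounded components of the complement of that union. The hull is compact and contains every $\overline{D_k}$.

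\begin{lem}\label{lem:existence}
Shortest fences exist, and their length is at most $2\pi\tau(R)$. Among them there is one whose hull has the largest Euclidean area.
\end{lem}

\begin{proof}
The fence $(\partial D_1,\dots,\partial D_n)$ has length $2\pi\tau(R)$. Since $R(\infty)=1$, all closed curves of at most this length that wind around a pole lie in one compact set. Parametrize the curves on $[0,1]$ with constant speed. By the Arzel\`a--Ascoli theorem, a sequence of fences of length at most $2\pi\tau(R)$ has a uniformly convergent subsequence. Winding numbers about the poles are continuous under uniform convergence in $X$, and length is lower semicontinuous. Hence shortest fences exist, and every sequence of them has a subsequence that converges to a shortest fence.

Suppose that $\Gamma_i\to\Gamma$ and $z\notin H(\Gamma)$. A path from $z$ to infinity that avoids $\Gamma$ also avoids $\Gamma_i$ for large $i$. Thus $\limsup_i\mathbf 1_{H(\Gamma_i)}\le\mathbf 1_{H(\Gamma)}$. By Fatou's lemma the area of the hull is upper semicontinuous, so its supremum is attained.
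\end{proof}

\begin{prop}\label{prop:pieces}
Let $\Gamma$ be a shortest fence whose hull has the largest area. Then $H(\Gamma)$ has finitely many components $K_1,\dots,K_s$, each with connected complement and nonempty interior, and the following hold.
\begin{enumerate}
\item For small $\varepsilon>0$, there are $C^1$ Jordan curves $\gamma_1^\varepsilon,\dots,\gamma_s^\varepsilon$, exterior to one another, such that $\gamma_j^\varepsilon$ surrounds $K_j$ and
\[
 \lim_{\varepsilon\to0}\sum_{j=1}^s\ell(\gamma_j^\varepsilon)\le2\pi\tau(R).
\]
\item The hull contains all zeros and poles of $R$, and each $K_j$ contains as many zeros as poles.
\end{enumerate}
\end{prop}

\begin{proof}
\step{Step 1. The boundary of the hull is a shortest fence.}
Replacing a subarc inside a simply connected neighborhood in $X$ changes no winding number about a pole. So the curves of $\Gamma$ are locally shortest, and they consist of finitely many straight arcs. Near each of its points, their union is a finite star of straight arcs. By compactness, this union is a finite plane graph with straight edges, and each curve is a closed walk in it.

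The hull is the complement of the unbounded face. It has finitely many components $K_1,\dots,K_s$, each with connected complement. By property (ii) of a fence, each $K_j$ contains some $D_k$, so $s\le n$. Let $\gamma_j$ be the closed walk that runs once around $K_j$ along the unbounded face, with that face on its right. It has winding number one about each pole in $K_j$.

The walks $\gamma_j$ together use each edge at most twice. They use it twice only if the unbounded face lies on both sides of it. Such an edge is a bridge of the graph, and a closed walk that uses a bridge uses it at least twice. Consequently $\sum_j\ell(\gamma_j)\le\ell(\Gamma)$. After adding $n-s$ constant curves, the $\gamma_j$ form a shortest fence with the same hull as $\Gamma$.

\step{Step 2. Parallel curves.}
At each passage of $\gamma_j$ through a vertex, the two edges bound a sector of the unbounded face. Let $\theta_1,\theta_2,\dots$ be the angles of these sectors, measured in the flat metric. If some $\theta_i$ were less than $\pi$, a short straight cut across the sector would lie in $X$ and shorten the fence. Therefore every $\theta_i\ge\pi$, and
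\[
 \Theta_j:=\sum_i(\theta_i-\pi)\ge0.
\]

On the right of each edge of the walk place a flat rectangle of width $\varepsilon$. Between consecutive rectangles place a circular sector of radius $\varepsilon$ and angle $\theta_i-\pi$. For small $\varepsilon$ these pieces do not overlap, and they form a collar around $K_j$. The collars of different components are disjoint, and they contain no zero or pole outside the hull. The outer boundary $\gamma_j^\varepsilon$ of the collar is a $C^1$ Jordan curve in $X$, and
\begin{equation}\label{eq:parallel}
 \ell(\gamma_j^\varepsilon)=\ell(\gamma_j)+\varepsilon\Theta_j.
\end{equation}
Together with Lemma~\ref{lem:existence}, this proves (i).

\step{Step 3. Counting zeros and poles.}
Let $K_j$ contain $Z_j$ zeros and $P_j$ poles. Along $\gamma_j^\varepsilon$, the argument of $R(z)\,\mathrm dz$ is constant on the straight parts and increases by $\theta_i-\pi$ on the $i$th circular part. On the other hand, $\arg R$ increases by $2\pi(Z_j-P_j)$, and the Euclidean tangent turns through $2\pi$. Thus
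\begin{equation}\label{eq:turning}
 \Theta_j=2\pi(Z_j-P_j+1).
\end{equation}

Suppose that $Z_j<P_j$. Since $\Theta_j\ge0$, equation \eqref{eq:turning} forces $\Theta_j=0$. By \eqref{eq:parallel}, replacing $\gamma_j$ with $\gamma_j^\varepsilon$ gives another shortest fence. Its hull has strictly larger area, contrary to the choice of $\Gamma$. Hence $Z_j\ge P_j$ for every $j$. Since $\sum_jP_j=n$ and $R$ has only $n$ zeros, (ii) follows.
\end{proof}

\section{The matching theorem and its sharpness}\label{sec:sharp}

\subsection{The capacity estimate}

The contour integral in the next proof is the elementary half of Garabedian's duality for analytic capacity \cite{Gar49}. The constant $4$ is Koebe's constant, as in Smale's mean value inequality \cite{Sma81}.

\begin{prop}\label{prop:matching}
The zeros of $R$ can be paired with its poles so that all distances are at most $4\tau(R)$.
\end{prop}

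\begin{proof}
Take $K_1,\dots,K_s$ from Proposition~\ref{prop:pieces}. Fix $K=K_j$, and put $\kappa=\capa K$. The function $R/\Phi_K$ is holomorphic outside the hull, and it equals $\kappa/z+O(z^{-2})$ near infinity. Cauchy's theorem and $|\Phi_K|>1$ give
\[
 2\pi\kappa
 =\left|\sum_{i=1}^s\int_{\gamma_i^\varepsilon}\frac{R(z)}{\Phi_K(z)}\dd z\right|
 \le\sum_{i=1}^s\ell(\gamma_i^\varepsilon).
\]
Letting $\varepsilon\to0$, we get $\kappa\le\tau(R)$. By Lemma~\ref{lem:classical}, each $K_j$ has diameter at most $4\tau(R)$. Pair the zeros and poles within each $K_j$ in any way.
\end{proof}

\subsection{Nearly extremal functions}

\begin{prop}\label{prop:sharp}
For every $C<4$, there is a function $R$ of the above form with a pole whose distance from every zero exceeds $C\tau(R)$.
\end{prop}

\begin{proof}
Fix $0<\varepsilon<1/3$, and let $S_\varepsilon=\{z:\dist(z,[0,1])<\varepsilon\}$. We use the variable $w=1/(z-1)$, which sends $z=\infty$ to $0$ and $z=1$ to $\infty$.

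\step{Step 1. The curve carrying the poles.}
The complement of $S_\varepsilon$ in the sphere corresponds to a closed Jordan domain $K$ in the $w$-plane, and $0\in K$. The complement of $[0,1]$ corresponds to $V=\C\setminus(-\infty,-1]$. Apply Lemma~\ref{lem:hilbert} and multiply by a suitable constant. We obtain a polynomial $E$ with $|E|<1$ on $K$, with $|E|>1$ off $V$, and with no critical value of modulus one.

The set $W=\{|E|<1\}$ is a finite union of analytic Jordan domains with disjoint closures, and $\C\setminus\overline W$ is connected. Let $W_0$ be the component containing $K$. In the $z$-plane it is the exterior of a closed analytic Jordan domain $L$ with $[0,1]\subset L\subset S_\varepsilon$. Let $\Lambda$ be the finite union of curves in the $z$-plane that corresponds to $\partial W$. It contains $\partial L$.

\step{Step 2. The numerator.}
Put $\kappa=\capa L$. As a function of $w$, the derivative $\kappa\Phi_L'(z)$ is holomorphic and nonzero near $\overline{W_0}$, and it equals $1$ at $w=0$. Also
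\[
 \int_{\partial L}\kappa|\Phi_L'(z)|\,|\mathrm dz|=2\pi\kappa.
\]
By Runge's theorem, choose a polynomial $q$ with $q(0)=0$ that approximates $\log(\kappa\Phi_L')$ on $\overline{W_0}$, and approximates a large negative constant on the other components of $\overline W$. We may arrange that $\int_\Lambda|e^{q(w)}||\mathrm dz|<2\pi(\kappa+\varepsilon)$. For a large integer $M$, the polynomial $T=(1+q/M)^M$ then satisfies
\begin{equation}\label{eq:numerator}
 T(0)=1,\qquad \int_\Lambda|T(w)|\,|\mathrm dz|<2\pi(\kappa+\varepsilon),
\end{equation}
and it has no zeros in $\overline W\cup\{|w|\le1/\varepsilon\}$.

\step{Step 3. The rational function.}
For an integer $m>\deg T$, define
\[
 R_m(z)=\bigl(1-E(0)^m\bigr)\frac{T(w)}{1-E(w)^m},\qquad w=\frac1{z-1}.
\]
Then $R_m(\infty)=1$ and $R_m(1)=0$, and all zeros of $R_m$ satisfy $|z-1|<\varepsilon$. The poles are the points of $\Lambda$ at which $E^m=1$. They are simple, and the residue at such a point has modulus
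\[
 \frac{|1-E(0)^m|\,|T|}{m\,|\mathrm dE/\mathrm dz|}.
\]
Along $\Lambda$, the poles are spaced $2\pi/m$ apart in the parameter $\arg E$. So the sum of these moduli is a Riemann sum, and since $|E(0)|<1$,
\[
 \lim_{m\to\infty}\tau(R_m)=\frac1{2\pi}\int_\Lambda|T|\,|\mathrm dz|<\kappa+\varepsilon
\]
by \eqref{eq:numerator}.

The curve $\partial L$ meets $[-\varepsilon,0]$, and the poles become dense in it. For large $m$ there is therefore a pole within $2\varepsilon$ of the origin, and its distance from every zero exceeds $1-3\varepsilon$. Finally, $\kappa\le\capa\overline{S_\varepsilon}$, which tends to $\capa[0,1]=1/4$ as $\varepsilon\to0$. A small enough $\varepsilon$ gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Omit from \eqref{eq:determinant} the terms with $c_k=0$. If none remain, the two spectra coincide. Otherwise pair the poles with the zeros by Proposition~\ref{prop:matching}, and pair each remaining eigenvalue with itself. By \eqref{eq:residues}, this proves \eqref{eq:main}. Sharpness follows from Proposition~\ref{prop:sharp} and the converse construction in Section~\ref{sec:notation}.
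\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (i), take $F=-(Ae_l-a_{ll}e_l)e_l^*$. Then $\|F\|=\sigma_l$, and the characteristic polynomial of $A+F$ is $(z-a_{ll})\det(z-A_l)$. For (ii), collect equal poles in
\[
 \frac{(z-c)P'(z)}{nP(z)}=1+\frac1n\sum_{k=1}^n\frac{z_k-c}{z-z_k}
\]
and apply Proposition~\ref{prop:matching}. Points that cancel on the left are paired with themselves.
\end{proof}

\section{Level curves of logarithmic potentials}\label{sec:level}

When all residues are positive, the level curves of the potential are straight in the corresponding flat metric. One such curve suffices for the following second-moment estimate.

\begin{lem}\label{lem:level}
Let $\mu$ be a finitely supported probability measure on $\C$ with $w:=\mu(\{0\})>0$. Put
\[
 \alpha=\int\xi\dd\mu(\xi),\quad
 \sigma^2=\int|\xi-\alpha|^2\dd\mu(\xi),\quad
 G(z)=\int\frac{\mathrm d\mu(\xi)}{z-\xi},\quad
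 U(z)=\int\log|z-\xi|\dd\mu(\xi).
\]
Suppose that $G$ has no zeros in $|z|\le1$. Then there are $\kappa\ge1/4$ and $\Delta\ge0$ such that
\begin{align}
 (1-w)\kappa^2+\kappa\Delta&\le\sigma^2,\label{eq:variance}\\
 |\alpha|&\le\Delta+2\kappa,\label{eq:mean}\\
 \min_{|z|=\rho}U(z)&\le\tfrac12\log(\sigma^2+\Delta^2+2\kappa^2)\qquad(0<\rho<1).\label{eq:potential}
\end{align}
\end{lem}

\begin{proof}
\step{Step 1. The level curve.}
Let $\Omega_t$ be the component of $\{U<t\}$ that contains $0$. Let $\lambda$ be the supremum of those $t$ for which $\Omega_t$ lies in the open unit disk, and put $\Omega=\Omega_\lambda=\bigcup_{t<\lambda}\Omega_t$. Then $\Omega$ lies in that disk, so $\nabla U=\overline G$ does not vanish on $\partial\Omega$. The maximum principle shows that $\Omega$ is simply connected. Hence $\partial\Omega$ is an analytic Jordan curve. It meets the unit circle, because otherwise $\lambda$ could be increased.

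On the positively oriented curve $\partial\Omega$, the measure
\[
 \mathrm d\omega=\frac{G(z)\dd z}{2\pi i\,w}
 =\frac1{2\pi w}\frac{\partial U}{\partial\nu}\,|\mathrm dz|
\]
is positive, where $\nu$ is the outer normal. So $\arg G$ decreases by $2\pi$ along this curve. Since $G$ has no zeros in $\Omega$, its only pole there is $0$. Thus $\int h\dd\omega=h(0)$ for every $h$ holomorphic near $\overline\Omega$, and $\omega$ is the harmonic measure of $\Omega$ at $0$.

Put $K=\overline\Omega$, $\kappa=\capa K$ and $\Delta=|z_K-\alpha|$. The set $K$ contains $0$ and a point of modulus one. Lemma~\ref{lem:classical} gives $\kappa\ge1/4$ and $|z_K|\le2\kappa$, and \eqref{eq:mean} follows. If $\sum_{j\ge1}\varphi_ju^j$ maps the unit disk conformally onto $\Omega$, the same lemma gives
\begin{equation}\label{eq:harmonic}
 \int z\dd\omega=0,\qquad
 \int|z|^2\dd\omega=\sum_j|\varphi_j|^2
 \le\sum_jj|\varphi_j|^2=\frac{\operatorname{area}\Omega}\pi\le\kappa^2.
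\end{equation}

\step{Step 2. The variance.}
For $c\in\C$, let $h(z)=(z-c)^2/\Phi_K(z)$. This function is holomorphic near $\C\setminus\Omega$, and $|h(z)|\le|z-c|^2$ on that set. At infinity,
\[
 h(z)=\kappa(z+z_K-2c)+O(z^{-1}),\qquad
 G(z)=z^{-1}+\alpha z^{-2}+O(z^{-3}).
\]
The residue theorem for $hG$ outside $K$ yields
\[
 \kappa(\alpha+z_K-2c)=\int_{\C\setminus\{0\}}h\dd\mu+w\int h\dd\omega.
\]
By \eqref{eq:harmonic}, the right side has modulus at most
\[
 \int_{\C\setminus\{0\}}|z-c|^2\dd\mu+w(|c|^2+\kappa^2)
 =\sigma^2+|\alpha-c|^2+w\kappa^2.
\]
Write $z_K-\alpha=\Delta e^{i\theta}$, and choose $c=\alpha-\kappa e^{i\theta}$. We get $\kappa(\Delta+2\kappa)\le\sigma^2+(1+w)\kappa^2$, which is \eqref{eq:variance}.

\step{Step 3. The potential.}
For $b\in\partial\Omega$, Jensen's inequality gives
\[
 e^{2\lambda}=e^{2U(b)}\le\sigma^2+|b-\alpha|^2.
\]
Put $b=\Psi_K(e^{it})$ and average over $t$. By Parseval's identity and Lemma~\ref{lem:classical},
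\[
 e^{2\lambda}\le\sigma^2+\Delta^2+\kappa^2+\sum_{j\ge1}|b_j|^2
 \le\sigma^2+\Delta^2+2\kappa^2.
\]
Every circle $|z|=\rho$ with $0<\rho<1$ meets $\Omega$, where $U<\lambda$. This proves \eqref{eq:potential}.
\end{proof}

\section{Principal submatrices and completion of the proof}\label{sec:completion}

Let $A$ be normal of order $n\ge2$. Let $v_0,\dots,v_{n-1}$ be an orthonormal basis of eigenvectors, with eigenvalues $z_0=a,z_1,\dots,z_{n-1}$. Put
\[
 P(z)=\det(z-A),\qquad Q_l(z)=\det(z-A_l),\qquad
 \mu_l=\sum_{k=0}^{n-1}|e_l^*v_k|^2\,\delta_{z_k}.
\]
The probability measure $\mu_l$ has mean $\alpha_l:=a_{ll}$ and variance $\sigma_l^2$. Cramer's rule and $\|v_k\|=1$ give
\begin{equation}\label{eq:spectral}
 G_l(z):=\int\frac{\mathrm d\mu_l(\xi)}{z-\xi}=\frac{Q_l(z)}{P(z)},\qquad
 \sum_{l=1}^n\mu_l=\sum_{k=0}^{n-1}\delta_{z_k},\qquad
 \sum_{l=1}^nQ_l=P'.
\end{equation}

Call $A$ \emph{normalized} if $a=0$ and all eigenvalues of all the $A_l$ have modulus greater than one. In that case $|Q_l(0)|>1$. Since $G_l$ has only simple poles, $0$ is a simple eigenvalue of $A$. Writing $w_l=\mu_l(\{0\})$, we have $Q_l(0)=w_lP'(0)$, and hence
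\begin{equation}\label{eq:product}
 w_l>0,\qquad \sum_lw_l=1,\qquad
 \prod_{k=1}^{n-1}|z_k|=|P'(0)|=\sum_l|Q_l(0)|>n.
\end{equation}
Lemma~\ref{lem:level} applies to each $\mu_l$. The Cauchy--Schwarz inequality also gives $|\alpha_l|^2\le(1-w_l)(\sigma_l^2+|\alpha_l|^2)$, that is,
\begin{equation}\label{eq:heavy}
 \sigma_l^2+|\alpha_l|^2\le\sigma_l^2/w_l.
\end{equation}

\subsection{All orders}

The last step of the next proof compares $|P'(a)|$ with a second moment, as Zhang does for polynomials in \cite[Lemma~3.3]{Zha26a}; see also \cite[\S2]{BF26}.

\begin{prop}\label{prop:all}
Every normalized matrix satisfies $\sigma(A)>2/5$.
\end{prop}

\begin{proof}
Suppose that $\sigma_l\le2/5$ for all $l$. We claim that
\begin{equation}\label{eq:row}
 \sigma_l^2+|\alpha_l|^2<1+w_l.
\end{equation}
If $w_l\ge1/6$, the left side is at most $24/25$ by \eqref{eq:heavy}. Let $w=w_l<1/6$. By \eqref{eq:variance} and \eqref{eq:mean},
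\[
 |\alpha_l|\le\frac4{25\kappa}+(1+w)\kappa,\qquad
 \frac14\le\kappa\le\frac2{5\sqrt{1-w}}.
\]
This bound is convex in $\kappa$. Its values at the two endpoints are $0.89+w/4$ and $4/(5\sqrt{1-w})<0.88$. Therefore
\[
 \sigma_l^2+|\alpha_l|^2\le0.16+(0.89+w/4)^2=0.9521+0.445w+w^2/16<1+w,
\]
and \eqref{eq:row} holds.

Summing \eqref{eq:row} and using \eqref{eq:spectral}, we get $\sum_k|z_k|^2<n+1$. On the other hand, \eqref{eq:product} and the arithmetic--geometric mean inequality give
\[
 \sum_k|z_k|^2>(n-1)n^{2/(n-1)}.
\]
The right side is $4$ if $n=2$. If $n\ge3$, it is at least $n-1+2\log n>n+1$. Both cases are contradictory.
\end{proof}

\subsection{Large orders}

We first show that no other eigenvalue is very close to $0$. The formula used for this is the integral identity of Mazur and Tao \cite{Maz26,Tao26}, averaged over the submatrices.

\begin{lem}\label{lem:gap}
For a normalized matrix, $|z_k|>1/(2n)$ for $1\le k\le n-1$.
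\end{lem}

\begin{proof}
Let $\zeta_{l,1},\dots,\zeta_{l,n-1}$ be the eigenvalues of $A_l$. Integrating $P'=\sum_lQ_l$ from $0$ to $z$ gives
\[
 \frac{P(z)}{zP'(0)}=\sum_lw_l\int_0^1\prod_{j=1}^{n-1}\Bigl(1-\frac{tz}{\zeta_{l,j}}\Bigr)\dd t.
\]
For $|z|\le1/(2n)$, each product differs from $1$ by at most $(1+|z|)^{n-1}-1<\sqrt e-1<1$. Hence the right side does not vanish.
\end{proof}

\begin{prop}\label{prop:large}
Every normalized matrix of order $n\ge1500$ satisfies $\sigma(A)>1/2$.
\end{prop}

\begin{proof}
Suppose that $\sigma_l\le1/2$ for all $l$, and put $u_l=\int_{\C\setminus\{0\}}\log|\xi|\dd\mu_l(\xi)$. By \eqref{eq:spectral} and \eqref{eq:product},
\begin{equation}\label{eq:logsum}
 \sum_lu_l>\log n.
\end{equation}

\step{Step 1. Indices with $w_l>1/10$.}
There are at most nine of these. From $\log x\le x^2/(2e)$ and \eqref{eq:heavy} we get $u_l\le5/(4e)<1/2$.

\step{Step 2. Indices with $w=w_l\le1/10$.}
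By \eqref{eq:variance}, we have $1/16\le\kappa^2\le1/(4(1-w))$ and
\[
 \sigma_l^2+\Delta^2+2\kappa^2
 \le\frac14+\Bigl(\frac1{4\kappa}-(1-w)\kappa\Bigr)^2+2\kappa^2.
\]
The right side is convex in $\kappa^2$. Its values at the two endpoints are
\[
 \frac38+\frac{(3+w)^2}{16}<0.98,\qquad \frac14+\frac1{2(1-w)}<0.81.
\]
Let $U_l$ be the potential of $\mu_l$. By \eqref{eq:potential}, there is a point $z$ with $|z|=1/(2n^2)$ and $U_l(z)\le\frac12\log0.98<-1/100$. Lemma~\ref{lem:gap} gives $|z-z_k|\ge(1-1/n)|z_k|$ for $k\ge1$. Since $\log(1-1/n)\ge-2/n$, it follows that
\[
 -\frac1{100}>U_l(z)\ge u_l-w_l\log(2n^2)-\frac2n.
\]

\step{Step 3. Summation.}
Inserting Steps 1 and 2 into \eqref{eq:logsum}, we obtain
\[
 \log n<\frac92-\frac{n-9}{100}+\log(2n^2)+2.
\]
Thus $(n-9)/100-\log n<7.2$. The left side is increasing for $n\ge100$ and exceeds $7.5$ at $n=1500$. This is a contradiction.
\end{proof}

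\subsection{Spectra on a circle}

Here the Cauchy transforms can be written in terms of Blaschke products. This device was applied to Sendov's conjecture for zeros on a circle in \cite{DGV10}.

\begin{prop}\label{prop:circle}
Conjecture~\ref{conj:matrix} holds if the spectrum of $A$ lies on a circle.
\end{prop}

\begin{proof}
After a similarity of the plane, $A$ is unitary and $a=1$. If $Q_l(1)=0$ for some $l$, we are done. Otherwise \eqref{eq:spectral} shows that $1$ is a simple eigenvalue and that the numbers $\mu_l(\{1\})$ are positive with sum one. Choose $l$ with $w:=\mu_l(\{1\})\le1/n$.

We have $\Rea(zG_l(z))<1/2$ in the open unit disk, with equality on the unit circle away from the poles. Hence
\[
 B(z)=\frac{zG_l(z)}{zG_l(z)-1}
\]
is a finite Blaschke product. Its zeros are $0$ and the zeros $\zeta_1,\dots,\zeta_r$ of $G_l$ in the open disk. The latter are eigenvalues of $A_l$, so $r\le n-1$. Differentiation at $1$ and at $0$ gives
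\[
 1+\sum_{j=1}^r\frac{1-|\zeta_j|^2}{|1-\zeta_j|^2}=|B'(1)|=\frac1w\ge n,\qquad
 \prod_{j=1}^r|\zeta_j|=|B'(0)|=|G_l(0)|=|\alpha_l|.
\]
By the first relation, some $j$ has $|1-\zeta_j|^2\le1-|\zeta_j|^2$. By the second, $|\zeta_j|\ge|\alpha_l|$. Therefore $|1-\zeta_j|^2\le1-|\alpha_l|^2=\sigma_l^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
If $\sigma(A)=0$, then $A$ is diagonal and $a$ is an eigenvalue of some $A_l$. Otherwise, suppose that \eqref{eq:matrix} fails. Then $A'=(A-aI)/(C\sigma(A))$ is normalized, and $\sigma(A')=1/C$. Proposition~\ref{prop:all} rules this out for $C=5/2$, and Proposition~\ref{prop:large} rules it out for $C=2$ when $n\ge1500$. The last assertion is Proposition~\ref{prop:circle}.
\end{proof}

\end{document}
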